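\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{conjecture}{Conjecture}

\newcommand{\pd}{\partial}
\newcommand{\X}{\times}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Uniqueness of Heegaard surfaces for non-orientable products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that all Heegaard splittings of $F \X I$ are standard when $F$ is a closed non-orientable surface, and that $P^2 \X S^1$ has exactly one Heegaard surface of each genus $g \geq 2$.
\end{abstract}

\section{Introduction}

A Heegaard splitting cuts a compact 3-manifold into two compression bodies along a closed two-sided surface. Every compact 3-manifold has one, whether or not it is orientable, and each splitting gives rise to others by stabilization. The classification problem asks for a list of the unstabilized splittings of a given manifold.

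For the simplest orientable manifolds the answer is classical. Waldhausen treated $S^3$ and $S^2 \X S^1$ \cite{wald}, Bonahon and Otal treated lens spaces \cite{bonotal}, and Boileau and Otal treated the 3-torus \cite{boiotal}. For a closed orientable surface $F$, Scharlemann and Thompson proved that all splittings of $F \X I$ are standard \cite{st}, and Schultens did the same for $F \X S^1$ \cite{schultens}. The theorem on $F \X I$ is a basic tool in the subject, because product regions arise when a splitting is decomposed along incompressible surfaces. Later work covers orientable twisted $I$-bundles \cite{heath} and orientable Seifert fibered spaces \cite{morsch, penz}.

Much less is known without orientability. Ochiai showed that if a closed manifold contains a two-sided projective plane, then some such plane meets a given Heegaard surface in one circle \cite{ochiai}. Negami \cite{negami} and Kobayashi \cite{kob} studied the manifolds of genus three that contain such planes. Miller and Naylor extended Waldhausen's theorem to connected sums of twisted $S^2$-bundles over the circle \cite{milnay}. To our knowledge, the non-orientable case of the Scharlemann--Thompson theorem has remained open. So has the classification for $P^2 \X S^1$, the only one of the four closed manifolds with $S^2 \X \mathbb{R}$ geometry that is not covered by the results above and Haken's lemma. Passing to the orientation double cover does not resolve these questions, since disks that destabilize the lifted splitting need not descend. We settle both.

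\begin{mtheorem}
Let $F$ be a closed connected non-orientable surface.
\begin{enumerate}
\item Every Heegaard surface of $F \X I$ is isotopic to a stabilization of a level surface, or of two level surfaces joined by a vertical tube.
\item For each $g \geq 2$, the manifold $P^2 \X S^1$ has exactly one Heegaard surface of genus $g$ up to isotopy, and it has none of smaller genus.
\end{enumerate}
\end{mtheorem}

Here and below, a stabilization may add any number of handles, including none.

In Section \ref{strongly}, we show that $F \X I$ has only one strongly irreducible Heegaard surface. We cut along a \emph{one-sided} vertical annulus and then along vertical disks, until the surface is level outside a ball. The labeling argument used at each stage goes back to Rubinstein and Scharlemann \cite{rs}. Its use with boundary compressing disks follows Bachman, Schleimer and Sedgwick \cite{bss} and Zupan \cite{zupan}. Such arguments fail for one-sided surfaces in general, but we will see that they hold for annuli. In Section \ref{weak}, we treat weakly reducible surfaces by the method of Casson and Gordon \cite{cg} and Scharlemann and Thompson \cite{stthin}. Section \ref{planes} shows that an unstabilized splitting of a closed irreducible manifold decomposes along any given two-sided projective plane, and applies this to $P^2 \X S^1$. Section \ref{conclusion} contains the proof of the main theorem, an application to centrally symmetric surfaces in $S^3$, and a conjecture.

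\section{Preliminaries}\label{pre}

All 3-manifolds are compact and have no spheres in their boundary. They need not be orientable. A curve in a surface is \emph{essential} if it does not bound a disk there; in particular, the boundary of a M\"obius band may be essential.

A \emph{compression body} is a connected manifold $V$ obtained by attaching 1-handles either to a ball or to the side $\pd_- V \X \{1\}$ of a product $\pd_- V \X I$, where $\pd_- V$ is a closed surface with no sphere components. In the first case $V$ is a \emph{handlebody}, and its genus is the number of 1-handles. We write $\pd_+ V = \pd V \setminus \pd_- V$. Compression bodies are irreducible, and $\pd_- V$ is incompressible in $V$.

A \emph{Heegaard splitting} $M = V \cup_\Sigma W$ is a decomposition into compression bodies with $\Sigma = \pd_+ V = \pd_+ W$. The \emph{Heegaard surface} $\Sigma$ is connected and two-sided, and $\pi_1(\Sigma) \to \pi_1(M)$ is onto. When $M$ is closed, the genus of $\Sigma$ means the genus $g$ of the handlebodies, so that $\chi(\Sigma) = 2 - 2g$.

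A \emph{compressing disk} is a disk properly embedded in $V$ or $W$ whose boundary is an essential curve in $\Sigma$. The surface $\Sigma$ is \emph{weakly reducible} if there are disjoint compressing disks in $V$ and $W$. It is \emph{strongly irreducible} if both $V$ and $W$ contain compressing disks and it is not weakly reducible. It is \emph{stabilized} if there are disks in $V$ and $W$ whose boundaries cross exactly once. In that case a neighborhood of the two disks is a ball, and $\Sigma$ is obtained from a simpler Heegaard surface by adding an unknotted handle in this ball. The result of adding such a handle is unique up to isotopy.

Now we describe the model surfaces. Choose $0 < s_1 < \dots < s_m < 1$ and disjoint disks $d_1, \dots, d_{m-1} \subset F$. Starting from the levels $F \X \{s_j\}$, replace each pair of disks $d_j \X \{s_j, s_{j+1}\}$ with the tube $\pd d_j \X [s_j, s_{j+1}]$. Call the resulting surface $T_m \subset F \X I$. Thus $T_1$ is a level, and $T_2$ bounds the handlebody $(F \setminus \Int d_1) \X [s_1, s_2]$. Both are Heegaard surfaces.

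For even $m$, the same construction with $m$ levels and $m$ tubes, arranged cyclically, gives a surface $C_m \subset P^2 \X S^1$. Each side of $C_2$ is a solid Klein bottle with a 1-handle attached, so $C_2$ is a Heegaard surface of genus two. The isotopy classes of $T_m$ and $C_m$ do not depend on the choices made.

The manifolds $F \X I$ and $P^2 \X S^1$ are irreducible. We also need the following known fact. It is due to Waldhausen \cite[Proposition 3.1]{waldlarge} for orientable surfaces and to Heil \cite{heil} for non-orientable surfaces other than $P^2$. For $P^2$ it follows from Livesay's theorem that a non-orientable manifold double covered by $S^2 \X I$ is $P^2 \X I$ \cite{livesay, rub}.

\begin{lemma}\label{product}
Let $S_0$ be a closed connected surface other than $S^2$. Every closed connected two-sided incompressible surface in $S_0 \X I$, other than a sphere, is parallel to $S_0 \X \{0\}$ and to $S_0 \X \{1\}$. Consequently, a disjoint union of such surfaces is isotopic to a union of levels.
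\end{lemma}

\section{Strongly irreducible Heegaard surfaces for $F \X I$}\label{strongly}

We begin with two lemmas that hold in any 3-manifold.

\begin{lemma}\label{position}
Let $M = V \cup_\Sigma W$ be strongly irreducible. Let $A \subset M$ be a connected properly embedded surface that is either two-sided or an annulus. After an isotopy, $\Sigma$ is transverse to $A$, and every curve of $\Sigma \cap A$ that bounds a disk in $A$ also bounds a disk in $\Sigma$.
\end{lemma}

\begin{proof}
Give a position of $\Sigma$ transverse to $A$ the label $V$ if some curve of $\Sigma \cap A$ bounds both a disk in $A$ and a compressing disk in $V$. Define the label $W$ in the same way.

Suppose that a position violates the conclusion. Among the curves that are essential in $\Sigma$ and bound disks in $A$, choose an innermost one, bounding $D \subset A$. Every curve of $\Sigma \cap \Int D$ bounds a disk in $\Sigma$. Surgery along these disks, innermost first, turns $D$ into a compressing disk with the same boundary. So the position has a label, and it suffices to find a position without one.

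Take a compressing disk in $V$ and extend it slightly across $\Sigma$. Any disk in $\Int M$ can be carried into $A$ by an ambient isotopy, so some position has the label $V$. Likewise some position has the label $W$. Join the two by a generic isotopy. It is transverse to $A$ except at finitely many times, and at each of these there is a single center or saddle tangency.

Suppose that every transverse position has a label. Then there are curves $c_V$ and $c_W$, responsible for the two labels, that occur either at the same time or on the two sides of a single tangency. We show that they can be made disjoint in $\Sigma$, which contradicts strong irreducibility.

If one of the curves is not involved in the tangency, then both occur at the same time. They are then disjoint or equal, and in the latter case we use two parallel copies. So assume that both are involved. The tangency is a saddle, since a center only creates or destroys a curve that is inessential in $\Sigma$. Let $\Gamma$ be the singular component of $\Sigma \cap A$ at the moment of tangency.

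We claim that $A$ is two-sided near $\Gamma$. This needs proof only when $A$ is an annulus. In that case a regular neighborhood of $\Gamma$ in $A$ is a pair of pants, and two of its boundary curves, corresponding to $c_V$ and $c_W$, are inessential in $A$. Hence the third is inessential too, and $\Gamma$ lies in a disk in $A$. This proves the claim.

Near $\Gamma$, we may therefore take disjoint parallel copies $A_+$ and $A_-$ of $A$, one on each side. At the moment of tangency they meet $\Sigma$ in the two resolutions of $\Gamma$. These resolutions are isotopic in $\Sigma$ to the intersection curves just before and just after the tangency. Thus $c_V$ and $c_W$ can be made disjoint.
\end{proof}

\begin{lemma}\label{haken}
Suppose that $M$ has a strongly irreducible Heegaard surface $\Sigma$. Then $\pd M$ is incompressible. If $M$ is irreducible, then every two-sided projective plane in $M$ is parallel to a component of $\pd M$.
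\end{lemma}

\begin{proof}
Let $A$ be a properly embedded disk. By Lemma \ref{position}, we may assume that every curve of $\Sigma \cap A$ bounds a disk in $\Sigma$. Surgery along these disks gives a disk in $V$ or $W$ with the same boundary as $A$. Since $\pd_- V$ and $\pd_- W$ are incompressible in $V$ and $W$, the curve $\pd A$ is inessential in $\pd M$.

Now let $A$ be a two-sided projective plane. As $\Sigma$ is two-sided, each curve of $\Sigma \cap A$ is two-sided in $A$, and so bounds a disk in $A$. By Lemma \ref{position}, we may assume that it also bounds a disk in $\Sigma$. Irreducibility lets us remove these curves by isotopy, so that $A$ lies in one compression body, say $V$. In the same way we move $A$ off the cocores of the 1-handles of $V$. A ball contains no projective plane, so $A$ lies in a collar of $\pd_- V$. It is incompressible, because it has no essential two-sided curves. Lemma \ref{product} completes the proof.
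\end{proof}

For the rest of this section, $F$ is a closed connected non-orientable surface and $F \X I = V \cup_\Sigma W$ is strongly irreducible. Fix a one-sided simple closed curve $\alpha \subset F$, and let $A = \alpha \X I$. This is a one-sided annulus. Its core reverses orientation in $F \X I$, so the core is not null-homotopic.

Apply Lemma \ref{position} to $A$. A disk in $\Sigma$ contains no core of $A$. An innermost disk argument, using irreducibility, therefore removes all curves of $\Sigma \cap A$ that are inessential in $A$. Among the positions in which $\Sigma \cap A$ consists of cores, choose one with the least number $n$ of curves. After an isotopy, there are a M\"obius band neighborhood $N$ of $\alpha$ and numbers $t_1 < \dots < t_n$ with
\[ \Sigma \cap (N \X I) = N \X \{t_1, \dots, t_n\}. \]
Let $G = F \setminus \Int N$ and $X = G \X I$. The surface $G$ is connected, and it is a disk exactly when $F = P^2$.

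A \emph{bridge disk} is a disk $E \subset X$, with interior disjoint from $\Sigma \cup \pd X$, whose boundary consists of an arc in $\Sigma$ and an arc $\{x\} \X [t_j, t_{j+1}]$ with $x \in \pd N$ and $1 \leq j < n$. Such a disk lies in $V$ or in $W$. Let $E^*$ be the frontier, in that compression body, of a thin regular neighborhood of $(N \X [t_j, t_{j+1}]) \cup E$. Then $E^*$ is a disk in $\Int X$, and $\pd E^*$ cuts off from $\Sigma$ a Klein bottle with one hole.

If $F \neq P^2$, then $\chi(\Sigma) < 0$, since the compression body containing $F \X \{0\}$ has at least one 1-handle. In this case $\Sigma$ is not a Klein bottle, so $E^*$ is a compressing disk.

\begin{lemma}\label{local}
Suppose that $F \neq P^2$.
\begin{enumerate}
\item Each of $V$ and $W$ contains a compressing disk that lies in $\Int X$.
\item Let $E \subset V$ and $E' \subset W$, where each is either a compressing disk in $\Int X$ or a bridge disk. Then $E \cap E' \neq \emptyset$.
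\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a compressing disk $D \subset V$ that meets $A$ in as few components as possible. The surface $A \cap V$ is a union of annuli.

A closed curve of $D \cap A$ is null-homotopic, so it bounds a disk in one of these annuli. Surgery along an innermost such disk would reduce $|D \cap A|$. An arc of $D \cap A$ with both ends on the same curve of $\Sigma \cap A$ cuts off a disk from one of the annuli. Surgery along an outermost such disk would give two disks meeting $A$ in fewer components, and at least one of them would be a compressing disk. Hence every component of $D \cap A$ is an arc joining consecutive curves of $\Sigma \cap A$.

If $D \cap A = \emptyset$, we push $D$ into $\Int X$. Otherwise, we straighten $D$ in $N \X I$, and an outermost subdisk of $D$ gives a bridge disk $E \subset V$. Then $E^*$ is the required disk. The same argument applies to $W$.

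For (2), suppose that $E$ and $E'$ are disjoint. Replace each bridge disk among them by its associated compressing disk. The two resulting compressing disks are disjoint, unless both $E$ and $E'$ are bridge disks and their intervals $[t_j, t_{j+1}]$ share an endpoint. By strong irreducibility we are in this exceptional case. By symmetry, say that the intervals are $[t_{j-1}, t_j]$ and $[t_j, t_{j+1}]$.

Move the two disks slightly, so that their vertical sides lie over points of $\pd N$ with distinct projections to $\alpha$. Extend both disks through $N \X I$ until they reach $A$. They remain disjoint, so we may push $\Sigma$ across both of them. This changes $\Sigma \cap A$ by two band moves. One joins $\alpha \X \{t_{j-1}\}$ to $\alpha \X \{t_j\}$, and the other joins $\alpha \X \{t_j\}$ to $\alpha \X \{t_{j+1}\}$. Together they turn these three cores into a single core, contradicting the minimality of $n$.
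\end{proof}

Next, we spread the level structure from $N$ to the complement of a disk.

\begin{lemma}\label{level}
There is a disk $d \subset F$ such that, with $F^\circ = F \setminus \Int d$, after an isotopy we have
\[ \Sigma \cap (F^\circ \X I) = F^\circ \X \{t_1, \dots, t_n\}. \]
\end{lemma}

\begin{proof}
If $F = P^2$, take $d = G$. Otherwise, let $\beta$ be a nonempty family of disjoint properly embedded arcs that cuts $G$ into a disk. Then $D = \beta \X I$ is a union of two-sided squares in $X$, and each vertical side of a square meets $\Sigma$ in $n$ points.

We consider only isotopies of $\Sigma$ supported in $\Int X$. They do not change $\Sigma \cap A$, so Lemma \ref{local} holds in every position that occurs. A disk in $\Sigma$ whose boundary lies in $\Int X$ cannot contain a M\"obius band $N \X \{t_j\}$, so it also lies in $\Int X$.

Give a position transverse to $D$ the label $V$ if one of the following holds:
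\begin{itemize}
\item a closed curve of $\Sigma \cap D$ bounds a compressing disk in $V \cap \Int X$;
\item an arc of $\Sigma \cap D$ is the intersection with $\Sigma$ of a bridge disk in $V$.
\end{itemize}
Define the label $W$ in the same way.

By Lemma \ref{local}(1), both labels occur: as before, we carry a compressing disk into $D$ by an ambient isotopy. Join positions with the two labels by a generic isotopy. All of its tangencies with $D$ lie in $\Int X$.

Suppose that every transverse position has a label. Then the two labels occur at the same time or on the two sides of a single tangency. Take two disjoint parallel copies of $D$, one on each side. As in Lemma \ref{position}, their intersections with $\Sigma$ at the time in question realize the two patterns, up to an isotopy of $\Sigma \cap X$ that slides the endpoints of arcs along the boundary. We obtain disjoint disks in $V$ and $W$, each a compressing disk in $\Int X$ or a bridge disk. This contradicts Lemma \ref{local}(2). Hence some position has no label.

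In this position every closed curve of $\Sigma \cap D$ is inessential in $\Sigma$. Otherwise an innermost essential one would give a label, by the surgery used in Lemma \ref{position}. Moreover, no arc has both ends on the same vertical side of a square. An outermost such arc would join consecutive points and cut off a disk containing only closed curves, and the same surgery would turn this disk into a bridge disk.

Since $X$ is irreducible, we can remove the closed curves by an isotopy. The remaining arcs run across the squares, so we may straighten them to obtain $\Sigma \cap D = \beta \X \{t_1, \dots, t_n\}$. Finally, let $F^\circ$ be a thin regular neighborhood of $N \cup \beta$.
\end{proof}

It remains to identify the part of $\Sigma$ in the ball $d \X I$.

\begin{theorem}\label{strong}
Let $F$ be a closed connected non-orientable surface. Every strongly irreducible Heegaard surface of $F \X I$ is isotopic to $T_2$.
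\end{theorem}

\begin{proof}
Put $\Sigma$ in the position given by Lemma \ref{level}. Write $B = d \X I$, $F_j = F^\circ \X \{t_j\}$ and $\gamma_j = \pd F_j$. We have $n \geq 1$, since a surface in the ball $B$ does not carry $\pi_1(F \X I)$.

Each $\gamma_j$ is essential in $\Sigma$. Indeed, a disk in $\Sigma$ contains none of the non-orientable surfaces $F_i$. So if $\gamma_j$ bounded a disk, then $\Sigma$ would be the union of $F_j$ and a disk in $B$. It would then be isotopic to a level, and would have no compressing disks.

Name the compression bodies so that $F \X \{0\} \subset V$. Pushing the disk
\[ (\pd d \X [0, t_1]) \cup (d \X \{0\}) \]
off $F \X \{0\}$ gives a compressing disk in $V$ bounded by $\gamma_1$. Similarly, $\gamma_n$ bounds a compressing disk in the compression body containing $F \X \{1\}$. By strong irreducibility, this compression body is also $V$. Thus $n$ is even. The part of $W$ outside $B$ consists of the products $Q_j = F^\circ \X [t_{2j-1}, t_{2j}]$, and $Q_j$ meets $B$ in the annulus $a_j = \pd d \X [t_{2j-1}, t_{2j}]$.

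Every compressing disk in $W$ must meet $\gamma_1$. In particular, no $\gamma_i$ bounds a disk in $W$, so the annuli $a_j$ are incompressible in $W$. Choose a compressing disk in $W$ that meets $\bigcup a_j$ in as few components as possible. The intersection is nonempty, and the surgeries in the proof of Lemma \ref{local}(1) show that it consists of spanning arcs of the annuli. An outermost subdisk $\Delta$ has boundary made up of a spanning arc of some $a_j$ and an arc in $\Sigma$. The ends of the spanning arc lie in different components of $Q_j \cap \Sigma$, so $\Delta$ is not contained in $Q_j$. Hence $\Delta \subset B$.

Let $\Delta^*$ be the frontier in $W$ of a regular neighborhood of $Q_j \cup \Delta$. This is a disk whose boundary lies in $\Int B$, and so misses $\gamma_1$. It is therefore not a compressing disk, and $\pd \Delta^*$ bounds a disk in $\Sigma$. That disk lies on the side away from $F_{2j-1} \cup F_{2j}$, and together with $\Delta^*$ it bounds a ball in $W$.

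It follows that $n = 2$ and that $W \cap B$ is a solid torus with meridian disk $\Delta$. Since $\Delta$ meets $a_1$ in a single spanning arc, the annulus $\Sigma \cap B$ is parallel to $a_1$. Thus $\Sigma$ is isotopic to $\pd Q_1$, which is $T_2$.
\end{proof}

\section{Weakly reducible Heegaard surfaces for $F \X I$}\label{weak}

We now reduce the general case to the strongly irreducible one. A \emph{generalized Heegaard splitting} of $M$ consists of a closed two-sided surface $S \subset \Int M$ and a Heegaard splitting $V_i \cup_{\Sigma_i} W_i$ of each of the \emph{blocks} into which $S$ cuts $M$. We require that the blocks can be numbered so that each component of $S$ lies in $\pd_- W_i \cap \pd_- V_j$ for some $i < j$.

Regard each $V_i$ as made of 0- and 1-handles, and each $W_i$ as made of 2- and 3-handles. Attaching all of the 0- and 1-handles first produces a Heegaard splitting of $M$, called the \emph{amalgamation}. Concretely, one collapses onto $S$ the two product regions adjacent to each of its components, keeping the feet of the handles disjoint. Up to isotopy, the amalgamation depends only on the splittings of the blocks, and it is unchanged by reordering handles \cite{schultens}. These statements concern general position of handles and make no use of orientations.

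The next theorem is due to Casson and Gordon \cite{cg} and Scharlemann and Thompson \cite{stthin} for orientable manifolds. We recall their argument, with Lemma \ref{haken} in place of Haken's lemma, to show that orientability is not needed.

\begin{theorem}\label{thin}
Let $M$ be non-orientable and irreducible, with incompressible or empty boundary. Let $\Sigma$ be an unstabilized Heegaard surface that is not a level surface of a product structure on $M$. Then $\Sigma$ is the amalgamation of a generalized Heegaard splitting in which $S$ is incompressible and has no sphere components, and every $\Sigma_i$ is strongly irreducible. The surface $S$ may be empty.
\end{theorem}

\begin{proof}
Consider the generalized splittings that amalgamate to $\Sigma$ and have no spheres in $S$. List the numbers $-\chi(\Sigma_i)$ in non-increasing order, and choose a splitting for which this list is lexicographically least.

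Suppose that some $\Sigma_i$ has disjoint compressing disks $D \subset V_i$ and $E \subset W_i$. Attach the 2-handle corresponding to $E$ before the 1-handle corresponding to $D$. This adds to $S$ the surface obtained by compressing $\Sigma_i$ along both disks. It replaces $\Sigma_i$ with the components of the surfaces obtained by compressing along just one, and each of these has larger Euler characteristic than $\Sigma_i$. By minimality, some new component of $S$ must be a sphere.

This sphere carries scars of both $D$ and $E$. A curve on it separating the scars of $D$ from those of $E$ is essential in $\Sigma_i$ and bounds disks in both $V_i$ and $W_i$. The vertical extensions of handles used in amalgamation can be chosen to miss these disks, so we obtain a sphere meeting $\Sigma$ in one essential curve. It bounds a ball in $M$. Waldhausen's theorem on Heegaard splittings of $S^3$ \cite{wald}, applied in this ball, shows that $\Sigma$ is stabilized. This is a contradiction, so no $\Sigma_i$ is weakly reducible.

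Suppose next that $V_i$ or $W_i$ is a product. If its negative boundary lies in $S$, we can absorb the block into the adjacent compression body across that component of $S$, which lowers the list. If its negative boundary lies in $\pd M$, then the other compression body of the block is also a product, because $\pd M$ is incompressible. Then either the block can be absorbed on the other side, or $\Sigma$ is a level surface. All of these cases are excluded.

Hence every $\Sigma_i$ is strongly irreducible. By Lemma \ref{haken}, each block has incompressible boundary, and an innermost disk argument shows that $S$ is incompressible in $M$.
\end{proof}

If the blocks are products and each has the splitting $T_2$, then the amalgamation is one of the model surfaces. Indeed, collapsing the product regions leaves one copy of each level, with consecutive levels joined by a vertical tube. Most of these surfaces are stabilized.

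\begin{lemma}\label{stab}
The surfaces $T_m$ with $m \geq 3$ and $C_m$ with $m \geq 4$ are stabilized.
\end{lemma}

\begin{proof}
Consider three consecutive levels, at heights $s_1, s_2, s_3$, joined by tubes over the disks $d_1$ and $d_2$. A one-sided curve in $F$ and a generic push-off of it cross exactly once. We may therefore choose simple closed curves $\ell_1, \ell_2 \subset F$ that cross exactly once, such that $\ell_i$ meets $d_i$ in one arc and misses every other disk $d_j$. The squares
\[ (\ell_1 \setminus \Int d_1) \X [s_1, s_2] \qquad \text{and} \qquad (\ell_2 \setminus \Int d_2) \X [s_2, s_3] \]
are disks on opposite sides of the surface. Their boundaries cross once, in the level $s_2$, and are otherwise disjoint.
\end{proof}

\begin{lemma}\label{interval}
Let $F$ be a closed connected non-orientable surface. Every unstabilized Heegaard surface $\Sigma$ of $F \X I$ is isotopic to $T_1$ or $T_2$.
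\end{lemma}

\begin{proof}
If both compression bodies are products, then $\Sigma$ is parallel to the boundary and hence isotopic to $T_1$. Otherwise Theorem \ref{thin} applies. By Lemma \ref{product}, we may take $S$ to be a union of levels, so each block has the form $F \X [s, s']$. By Theorem \ref{strong}, each block has the splitting $T_2$. Thus $\Sigma$ is isotopic to $T_m$, where $m - 1 \geq 1$ is the number of blocks. Lemma \ref{stab} gives $m = 2$.
\end{proof}

\section{Heegaard surfaces and projective planes}\label{planes}

Ochiai's theorem \cite{ochiai} finds some projective plane in good position with respect to a Heegaard surface. For closed irreducible manifolds, the results above let us decompose the splitting along any plane chosen in advance.

\begin{theorem}\label{proj}
Let $M$ be a closed irreducible 3-manifold that contains a two-sided projective plane, and let $\Sigma$ be an unstabilized Heegaard surface. Let $S$ be the surface given by Theorem \ref{thin}. Then every two-sided projective plane in $M$ is isotopic to a component of $S$.
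\end{theorem}

\begin{proof}
The manifold $M$ is non-orientable, so Theorem \ref{thin} applies. Let $P$ be a two-sided projective plane transverse to $S$. Every curve of $P \cap S$ is two-sided in $P$, and so bounds a disk in $P$. An innermost such curve also bounds a disk in $S$, since $S$ is incompressible, and it can be removed by an isotopy, since $M$ is irreducible. So we may assume that $P$ lies in a block.

This block is irreducible and has a strongly irreducible Heegaard surface. By Lemma \ref{haken}, $P$ is parallel to one of its boundary components, which is a component of $S$.
\end{proof}

\begin{lemma}\label{circle}
Every unstabilized Heegaard surface $\Sigma$ of $P^2 \X S^1$ is isotopic to $C_2$.
\end{lemma}

\begin{proof}
By Theorem \ref{proj}, we may assume that one component of $S$ is a level $P^2 \X \{\theta\}$. Cutting along it gives $P^2 \X I$, so by Lemma \ref{product} we may assume that all components of $S$ are levels. Let $m \geq 1$ be their number. Each of the $m$ blocks is a product, and by Theorem \ref{strong} it has the splitting $T_2$.

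In particular, the two boundary components of the $i$th block lie either both in $V_i$ or both in $W_i$. Since every component of $S$ lies in some $V_j$ on one side and some $W_i$ on the other, these two kinds of block alternate around the circle. Hence $m$ is even, and $\Sigma$ is isotopic to $C_m$. Lemma \ref{stab} gives $m = 2$.
\end{proof}

\section{Conclusion}\label{conclusion}

We can now assemble the pieces.

\begin{mtheorem}
Let $F$ be a closed connected non-orientable surface.
\begin{enumerate}
\item Every Heegaard surface of $F \X I$ is isotopic to a stabilization of $T_1$ or $T_2$.
\item For each $g \geq 2$, the manifold $P^2 \X S^1$ has exactly one Heegaard surface of genus $g$ up to isotopy, and it has none of smaller genus.
\end{enumerate}
\end{mtheorem}

\begin{proof}
Destabilization raises the Euler characteristic, so every Heegaard surface is a stabilization of an unstabilized one. Part (1) now follows from Lemma \ref{interval}. By Lemma \ref{circle}, every Heegaard surface of $P^2 \X S^1$ is a stabilization of the genus two surface $C_2$. Since stabilization is unique up to isotopy, part (2) follows.
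\end{proof}

Thus a Heegaard surface of $F \X I$ is determined up to isotopy by its Euler characteristic and by whether it separates the two boundary components. For $F = P^2$, this gives a symmetric form of Waldhausen's theorem. Let $\tau$ be the involution $x \mapsto -x$ of $S^3 = \mathbb{R}^3 \cup \{\infty\}$.

\begin{corollary}
For each $g \geq 0$, there is exactly one $\tau$-invariant Heegaard surface of genus $g$ in $S^3$ that misses $0$ and $\infty$, up to $\tau$-equivariant isotopy.
\end{corollary}

\begin{proof}
Let $\Sigma$ be such a surface. Remove small invariant balls about $0$ and $\infty$. The quotient of what remains is $P^2 \X I$. We claim that $\Sigma/\tau$ is a Heegaard surface for it.

The handlebody containing $0$ is invariant, and hence so is the other. By the equivariant loop theorem \cite{my}, each handlebody is cut into balls by an invariant family of disjoint disks. A disk that is mapped to itself passes through a fixed point, and $\tau$ exchanges its two sides. We replace each such disk by two parallel copies exchanged by $\tau$. Every ball is now either moved off itself, or is invariant and contains exactly one fixed point. In the second case it contributes a copy of $P^2 \X I$ to the quotient, by Livesay's theorem. So both quotient pieces are compression bodies, which proves the claim.

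Adding $j$ handles to $T_1$ gives a surface whose lift has genus $2j$. Adding $j$ handles to $T_2$ gives one whose lift has genus $2j+1$. These lifts are Heegaard surfaces of $S^3$. By the main theorem they are the only possibilities, and isotopies of $P^2 \X I$ lift to equivariant isotopies.
\end{proof}

For a non-orientable surface $F \neq P^2$, the product $F \X S^1$ contains many incompressible tori, and the argument of Section \ref{planes} does not apply. We have not classified its splittings, but Schultens' theorem \cite{schultens} suggests the following.

\begin{conjecture}
For every closed connected non-orientable surface $F$, each Heegaard surface of $F \X S^1$ is isotopic to a stabilization of two levels joined cyclically by two vertical tubes.
\end{conjecture}

The second part of the main theorem is the case $F = P^2$.

\end{document}
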